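\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\dt{\delta}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\SL{\mathrm{SL}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\lhp{\mathfrak{H}^-}
\newcommand\im{\mathrm{Im}\,}
\newcommand\oh{\mathrm{O}}
\newcommand\A{\mathcal{A}}
\newcommand\OO{\mathbf{O}}
\newcommand\N{\mathbf{N}}
\newcommand\h{\mathbf{h}}

\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1.} }
\newcounter{rmrkcnt}
\renewcommand\thermrkcnt{(\alph{rmrkcnt})}
\newcommand\itmi{\setcounter{rmrkcnt}{0}\refstepcounter{rmrkcnt}\thermrkcnt\ \ }
\newcommand\itm{\smallskip\par\noindent\refstepcounter{rmrkcnt}\thermrkcnt\ \ }

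\begin{document}
\title{Multiple period integrals and coordinates on cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman and Choie map collections of cusp forms to a noncommutative
cohomology set by iterated integrals, and state that this map is bijective.
We give a short proof, using coordinates on the set of cocycles in which the
problem is unitriangular. The map is always surjective. Injectivity needs a
hypothesis: we prove it under a condition that holds, for instance, if all
weights exceed~$2$, and we show that it is false whenever this condition
fails.
\end{abstract}

\maketitle

\section{Introduction}
The Eichler-Shimura theorem describes the parabolic cohomology of a Fuchsian
group $\Gm$ with polynomial coefficients by periods of cusp forms and of
their conjugates. For real weights Knopp \cite{Kn74} replaced the polynomials
by holomorphic functions of polynomial growth. He conjectured, and in part
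proved, that the first cohomology group is then a single space of cusp forms.
Knopp and Mawi \cite{KM10} completed the proof, and Neururer \cite{Ne16}
found another one for weights different from~$1$.

Manin \cite{Ma5,Ma6} applied the iterated integrals of Chen \cite{Ch77} to
cusp forms, and obtained cocycles with values in a group of noncommutative
power series. Bruggeman and Choie \cite{BC16} joined these two lines of work.
(More recently Bringmann and Diamantis \cite{BD24} placed the same integrals
in a different, commutative framework.) Given a choice $\A$ of finitely many
positive weights and multiplier systems, Bruggeman and Choie form a product
$S(\A;\Gm)$ of spaces of cusp forms, a group $\N(\A)$ of power series, and a
map
\begin{equation}\label{map}
S(\A;\Gm)\longrightarrow H^1\bigl(\Gm;\N(\A)\bigr),\qquad
\h\longmapsto[\Psi(\h)]\,.
\end{equation}
Their main result, \cite[Theorem 6.7]{BC16}, asserts that \eqref{map} is
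bijective. Its proof, the only one known to us, applies the theorem of Knopp
and Mawi again and again to move a given cocycle within its class. It keeps
track of a sequence of cocycles, a sequence of collections of cusp forms and
a sequence of degrees, and ends with an infinite product in~$\N(\A)$.
\medskip

This paper replaces that construction by two short observations. We use the
same outside input, the theorem of Knopp and Mawi, and no result
of~\cite{BC16}. Consider the cocycles
\[ \Phi(\h,n)_\gm=(n|\gm)\,\Psi(\h)_\gm\,n^{-1}\,, \]
with $n\in\N(\A)$ suitably normalized. The theorem of Knopp and Mawi
identifies the linear part of $\Phi$ as an isomorphism onto the commutative
cocycles. Extend its inverse in any way to a linear map $P$ on all cochains.
Then
\begin{enumerate}
\item $P$ is injective on the set of \emph{noncommutative} cocycles;
\item $P\circ\Phi$ is unitriangular, hence bijective.
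\end{enumerate}
So $\Phi$ is bijective (Proposition~\ref{prop-coord}).

This argument also shows that the theorem needs a correction. In
Theorem~\ref{thm-main} we prove that \eqref{map} is surjective for every
$\A$, and injective unless $\A$ is \emph{exceptional} in the sense of
Definition~\ref{def-exc}. A choice with only one weight, or with all weights
larger than $2$, is never exceptional. For every exceptional choice
injectivity is false (Proposition~\ref{prop-exc}); a counterexample in weight
$2$ takes a few lines (\S\ref{sect-cex}). Thus we prove the assertion of
\cite{BC16} in all cases in which it is true.

Several ideas are borrowed. The first observation rests on the standard fact
that the lowest term of a difference of two cocycles is a commutative
cocycle, which is also used in \cite{BC16}. Composing a nonlinear map with a
splitting of its linear part is the device behind the Kuranishi map in
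deformation theory; see \cite{GM90}. The role of invariants in unipotent
cohomology sets is familiar from the work of Kim \cite[Proposition~2]{Ki05}.
\medskip

Sections \ref{sect-KM} and~\ref{sect-ii} set up the objects in \eqref{map}.
The proof is in Section~\ref{sect-coord} and the first part of
Section~\ref{sect-main}. The discussion of exceptional choices in
\S\ref{sect-exc} serves only to show that the result is best possible.

\section{Cusp forms and commutative cocycles}\label{sect-KM}

\rmrk{Notation} Throughout, $\Gm\subset\SL_2(\RR)$ is a cofinite discrete
group that contains $-1$ and has $\infty$ as a cusp. The upper and lower
half-planes are $\uhp$ and $\lhp$, and $\uhp^\ast$ is the union of $\uhp$ and
the cusps. For $\gm=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
$\tau\in\uhp$ and $t\in\lhp$, real powers are taken with
$\arg(c\tau+d)\in(-\pi,\pi]$, $\arg(ct+d)\in[-\pi,\pi)$ and
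$\arg(\tau-t)\in(0,\pi)$.

Let $w\in\RR$, and let $v$ be a unitary multiplier system for the weight
$w+2$. The space $S_{w+2}(\Gm,v)$ of cusp forms consists of the holomorphic
$f$ on $\uhp$ that satisfy $f(\gm\tau)=v(\gm)(c\tau+d)^{w+2}f(\tau)$ for
$\gm\in\Gm$ and decay exponentially at the cusps.

\rmrk{Polynomial growth} Put $M(t)=|t|+|\im t|^{-1}$. A function on $\lhp$
has polynomial growth if it is $\oh\bigl(M(t)^K\bigr)$ for some~$K$. The
holomorphic functions $u$ with this property form a right $\Gm$-module
$V(v,w)$ under
\[ (u|\gm)(t)=v(\gm)^{-1}(ct+d)^w\,u(\gm t)\,. \]

\rmrk{Knopp's cocycles} For $f\in S_{w+2}(\Gm,v)$ put
\[ \omega_f(\tau,t)=f(\tau)\,(\tau-t)^w\,d\tau\,,\qquad
\psi_{f,\gm}(t)=\int_{\gm^{-1}\infty}^\infty\omega_f(\tau,t)\,. \]
We have $(\gm\tau-\gm t)^w=(\tau-t)^w(c\tau+d)^{-w}(ct+d)^{-w}$; by continuity
it suffices to check the branches at $t=\bar\tau$. Hence
\begin{equation}\label{om-inv}
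\omega_f(\gm\tau,\cdot)|\gm=\omega_f(\tau,\cdot)\qquad(\gm\in\Gm)\,.
\end{equation}
The map $\psi_f$ lies in the space $Z^1\bigl(\Gm;V(v,w)\bigr)$ of maps
$\varphi:\Gm\to V(v,w)$ with $\varphi_{\gm\dt}=\varphi_\gm|\dt+\varphi_\dt$.
The coboundaries are the maps $\gm\mapsto u|\gm-u$.

\begin{thm}[Knopp and Mawi \cite{Kn74,KM10}]\label{thm-KM}
For every real $w$ and every unitary multiplier system $v$ for the weight
$w+2$, the linear map $f\mapsto[\psi_f]$ from $S_{w+2}(\Gm,v)$ to
$H^1\bigl(\Gm;V(v,w)\bigr)$ is an isomorphism.
\end{thm}

\rmrk{Remarks}
\itmi For $w+2\le0$ both spaces are zero. The cited papers use functions on
$\uhp$; the reflection $u^\ast(z)=\overline{u(\bar z)}$ translates between
the two half-planes.

\itm\label{rm-inv} If $u$ is in the space $V(v,w)^\Gm$ of invariants, then
$u^\ast$ is a modular form of weight $-w$ with multiplier system $\bar v$. It
is holomorphic at the cusps, by its polynomial growth. Such forms vanish in
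negative weight (see, e.g., \cite[Remark~1]{Ne16}). So $V(v,w)^\Gm=\{0\}$ if
$w>0$.

\section{Iterated integrals and noncommutative cocycles}\label{sect-ii}

\rmrk{Formal series} We recall the setting of \cite{BC16}. Let $\A$ be a
choice of positive weights $w_1+2,\ldots,w_\ell+2$ with unitary multiplier
systems $v_1,\ldots,v_\ell$, and let $A_1,\ldots,A_\ell$ be noncommuting
variables. By a \emph{monomial} we always mean a product
$B=A_{m_1}\cdots A_{m_d}$ of degree $d(B)=d\ge1$. Its \emph{factors} are the
monomials $A_{m_i}A_{m_{i+1}}\cdots A_{m_j}$; those different from $B$ are
\emph{proper}. With $w(B)=\sum_i w_{m_i}$ and $v(B)=\prod_i v_{m_i}$ we put
\[ V_B=V\bigl(v(B),w(B)\bigr),\qquad S_B=S_{w(B)+2}\bigl(\Gm,v(B)\bigr),
\qquad S(\A;\Gm)=\prod_B S_B\,. \]
The spaces $V_B$ and $S_B$ do not depend on the order of the variables
in~$B$. The components of $\h\in S(\A;\Gm)$ are written $\h(B)$.

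The formal series $x=x_0+\sum_B x(B)\,B$ with $x_0\in\CC$ and $x(B)\in V_B$
form a ring $\OO(\A)$, in which functions commute with the~$A_j$. The
coefficientwise action of $\Gm$ is by ring automorphisms. It preserves the
multiplicative group $\N(\A)$ of series with $x_0=1$.

\rmrk{Noncommutative cohomology} The set $Z^1\bigl(\Gm;\N(\A)\bigr)$ of
cocycles consists of the maps $X:\Gm\to\N(\A)$ with
\begin{equation}\label{coc}
X_{\gm\dt}=(X_\gm|\dt)\,X_\dt\qquad(\gm,\dt\in\Gm)\,.
\end{equation}
An element $n\in\N(\A)$ sends $X$ to the cocycle
$\gm\mapsto(n|\gm)X_\gm n^{-1}$, and $H^1\bigl(\Gm;\N(\A)\bigr)$ is the set
of orbits. We write $X(B)$ for the map $\gm\mapsto X_\gm(B)$ from $\Gm$
to~$V_B$.

\rmrk{Iterated integrals} For $\h\in S(\A;\Gm)$ and $x,y\in\uhp^\ast$ put
$\Omega_\h(\tau)=\sum_B\omega_{\h(B)}(\tau,\cdot)\,B$ and
\begin{equation}\label{Jdef}
J_\h(y,x)=1+\sum_{k\ge1}\int_x^y\Omega_\h(\tau_1)
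\int_x^{\tau_1}\Omega_\h(\tau_2)\cdots\int_x^{\tau_{k-1}}\Omega_\h(\tau_k)\,.
\end{equation}
Paths run in $\uhp$ and reach cusps along geodesics. The coefficient of $B$
is a finite sum, with one iterated integral of
$\omega_{\h(B_1)},\ldots,\omega_{\h(B_k)}$ for each factorization
$B=B_1\cdots B_k$. The following properties go back to Chen \cite{Ch77} and
Manin \cite{Ma6}; compare \cite[Proposition~6.3]{BC16}.

\begin{lem}\label{lem-J}
The series $J=J_\h$ satisfies $J(y,x)\in\N(\A)$ and
\[ J(z,x)=J(z,y)\,J(y,x)\,,\qquad J(\gm^{-1}y,\gm^{-1}x)=J(y,x)|\gm \]
for all $x,y,z\in\uhp^\ast$ and $\gm\in\Gm$.
\end{lem}

\begin{proof}
From $M(t)^{-1}\le|\tau-t|\le(1+|\tau|)M(t)$ and the decay of
$f\in S_{w+2}(\Gm,v)$ we get $\int|\omega_f|=\oh\bigl(M(t)^{|w|}\bigr)$ on
each path. An iterated integral is majorized by a product of such integrals.
So it converges locally uniformly in $t$, to a holomorphic function of
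polynomial growth. It is independent of the path by Cauchy's theorem and
induction on~$k$: between two geodesics near a cusp the inner integral is
bounded, while the cusp form decays exponentially.

As functions of $z$, both $J(z,x)$ and $J(z,y)J(y,x)$ solve
\begin{equation}\label{volt}
F(z)=J(y,x)+\int_y^z\Omega_\h(\tau)\,F(\tau)\,.
\end{equation}
Since $\Omega_\h$ has no constant term, this equation determines $F$ degree
by degree. That gives the first relation. For the second, substitute
$\gm\tau_i$ for $\tau_i$ in \eqref{Jdef} and use~\eqref{om-inv}.
\end{proof}

Splitting $J_\h(\dt^{-1}\gm^{-1}\infty,\infty)$ at $\dt^{-1}\infty$, we see
that
\[ \Psi(\h)_\gm=J_\h(\gm^{-1}\infty,\infty) \]
satisfies \eqref{coc}. This defines the map~\eqref{map}.

\subsection{Example with one variable}\label{sect-one}
Let $\ell=1$. Then $\OO(\A)$ is commutative, and $\exp\int_x^z\Omega_\h$
solves \eqref{volt} with $y=x$. Hence
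$\log\Psi(\h)_\gm=-\sum_B\psi_{\h(B),\gm}\,B$. If
$\Psi(\h')_\gm=(n|\gm)\Psi(\h)_\gm n^{-1}$, then taking logarithms shows that
$\psi_{\h(B)-\h'(B)}$ is the coboundary of $(\log n)(B)$. So $\h=\h'$ by
Theorem~\ref{thm-KM}, and \eqref{map} is injective.

\subsection{Counterexample with two variables}\label{sect-cex}
Take $\Gm=\Gm_0(11)$, $\ell=2$, $w_1=w_2=0$ and $v_1=v_2=1$. Each $S_B$ is
spanned by $f(\tau)=\eta(\tau)^2\eta(11\tau)^2$. The element $n=1+A_2$ of
$\N(\A)$ is $\Gm$-invariant, and
\[ nA_1n^{-1}=A_1+A_2A_1-A_1A_2+\cdots=\sum_Bc_B\,B \]
with integers $c_B$. Let $\h$ have the single non-zero component
$\h(A_1)=f$, and let $\h'(B)=c_Bf$. Then $\Omega_{\h'}=n\,\Omega_\h\,n^{-1}$,
so by \eqref{Jdef}
\[ \Psi(\h')_\gm=n\,\Psi(\h)_\gm\,n^{-1}=(n|\gm)\,\Psi(\h)_\gm\,n^{-1}\,. \]
As $\h'\ne\h$, the map \eqref{map} is not injective for this~$\A$.

\section{Coordinates on the set of cocycles}\label{sect-coord}

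\rmrk{Linear part} For $\h\in S(\A;\Gm)$ and $n\in\N(\A)$ let $\Phi(\h,n)$ be
the cocycle $\gm\mapsto(n|\gm)\,\Psi(\h)_\gm\,n^{-1}$. Insert \eqref{Jdef}
and the geometric series for $n^{-1}$, and multiply out. The coefficient of
$B$ is
\begin{equation}\label{tri}
\Phi(\h,n)(B)=L_B\bigl(\h(B),n(B)\bigr)+r_B(\h,n)\,,
\end{equation}
where $r_B(\h,n):\Gm\to V_B$ depends only on the $\h(C)$ and $n(C)$ for the
proper factors $C$ of $B$, and
\[ L_B:S_B\times V_B\to Z^1(\Gm;V_B)\,,\qquad
L_B(f,u)_\gm=-\psi_{f,\gm}+u|\gm-u\,. \]
Theorem~\ref{thm-KM} says that
\begin{equation}\label{ker}
L_B\text{ is surjective, with kernel }\{0\}\times V_B^\Gm\,.
\end{equation}

\rmrk{Coordinates} Choose a linear complement $W_B$ of $V_B^\Gm$ in~$V_B$.
Then $L_B$ restricts to an isomorphism $S_B\times W_B\to Z^1(\Gm;V_B)$.
Extend its inverse to a linear map
\[ P_B:\{\text{all maps }\Gm\to V_B\}\longrightarrow S_B\times W_B\,. \]
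We identify $E=\prod_B(S_B\times W_B)$ with the set of pairs $(\h,n)$ for
which $n(B)\in W_B$ for all $B$, and define
\[ P:Z^1\bigl(\Gm;\N(\A)\bigr)\to E\,,\qquad
P(X)=\bigl(P_B\,X(B)\bigr)_B\,. \]

\begin{prop}\label{prop-coord}
For every $\A$ the map $\Phi:E\to Z^1\bigl(\Gm;\N(\A)\bigr)$ is bijective.
\end{prop}

\begin{proof}
\emph{The map $P$ is injective.} Let $X\ne Y$ be cocycles, and take $B$ of
least degree with $X(B)\ne Y(B)$. By \eqref{coc},
\[ X_{\gm\dt}(B)-X_\gm(B)|\dt-X_\dt(B)
=\sum_{B=CD}\bigl(X_\gm(C)|\dt\bigr)\,X_\dt(D)\,. \]
The monomials $C$ and $D$ have lower degree than $B$, so the right-hand side
is the same for~$Y$. Thus $X(B)-Y(B)$ is a non-zero element of
$Z^1(\Gm;V_B)$. On that space $P_B$ is injective, so $P(X)\ne P(Y)$.

\rmrk{The map $P\circ\Phi:E\to E$ is bijective} By \eqref{tri}, the equation
$P\Phi(e)=p$ reads
\begin{equation}\label{rec}
e_B=p_B-P_B\,r_B(e)\qquad\text{for all }B\,.
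\end{equation}
On the right only components of $e$ of degree less than $d(B)$ occur. So for
each $p\in E$ there is exactly one solution~$e$.
\medskip

Since $P$ is injective, $\Phi(e)=X$ is equivalent to $P\Phi(e)=P(X)$, and
therefore has exactly one solution.
\end{proof}

\section{Cohomology classes and collections of cusp forms}\label{sect-main}

\begin{defn}\label{def-exc}
The choice $\A$ is \emph{exceptional} if there are monomials $B$ and $C$ with
$BC\ne CB$, $V_B^\Gm\ne\{0\}$ and $S_{BC}\ne\{0\}$.
\end{defn}

\begin{thm}\label{thm-main}
Let $\A$ be any choice of finitely many positive weights with unitary
multiplier systems. Every class in $H^1\bigl(\Gm;\N(\A)\bigr)$ contains
$\Psi(\h)$ for some $\h\in S(\A;\Gm)$. If $\A$ is not exceptional, in
particular if $\ell=1$ or if all weights exceed $2$, then the class
determines~$\h$.
\end{thm}

\begin{proof}
\emph{Existence.} By Proposition~\ref{prop-coord} every cocycle has the form
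$\Phi(\h,n)$, and so lies in the class of~$\Psi(\h)$.

\rmrk{Uniqueness in the absence of invariants} If $\Psi(\h)$ and $\Psi(\h')$
are in the same class, then $\Phi(\h,n)=\Phi(\h',1)$ for some $n\in\N(\A)$.
Suppose that all $V_B^\Gm$ vanish, as they do if all weights exceed $2$
(Remark~\ref{rm-inv} in Section~\ref{sect-KM}). Then both pairs are in $E$,
and $\h=\h'$ by Proposition~\ref{prop-coord}.

\rmrk{Uniqueness in general} Now suppose only that $\A$ is not exceptional.
We have to show that $\h(D)=\h'(D)$ for each monomial $D$ with $S_D\ne\{0\}$.
If $D$ is a power of one variable, set the other variables equal to zero and
use \S\ref{sect-one}.

Otherwise $V_B^\Gm=\{0\}$ for each proper factor $B$ of~$D$. Indeed, let $C$
be what remains when $B$ is deleted from~$D$. Some variable in $B$ differs
from some variable in~$C$. Moving these to the front of $B$ and of $C$ we
obtain $BC\ne CB$, without changing $V_B$ or $S_{BC}=S_D$, and
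Definition~\ref{def-exc} applies.

We go through the factors $B$ of $D$ by increasing degree. Suppose that
$\h(C)=\h'(C)$ and $n(C)=0$ for the proper factors $C$ of~$B$. Then
\eqref{tri} gives $L_B\bigl(\h(B)-\h'(B),n(B)\bigr)=0$. By \eqref{ker} we get
$\h(B)=\h'(B)$ and $n(B)\in V_B^\Gm$, so that $n(B)=0$ if $B\ne D$. The last
step yields $\h(D)=\h'(D)$.
\end{proof}

\subsection{Exceptional choices}\label{sect-exc}
It remains to see that the hypothesis for uniqueness cannot be weakened. The
next lemma adapts the use of Stokes' theorem in \cite[\S2]{Ne16}.

\begin{lem}\label{lem-cup}
Let $0\ne u\in V_B^\Gm$ and $S_{BC}\ne\{0\}$. There is $f\in S_C$ such that
$u\,\psi_f\in Z^1(\Gm;V_{BC})$ is not a coboundary.
\end{lem}

\begin{proof}
Take $0\ne g\in S_{BC}$. Then $f=u^\ast g$ is a non-zero element of~$S_C$.
With $w=w(C)$ and $t=x-iy\in\lhp$ put
\[ G(t)=\int_{\bar t}^\infty\omega_f(\tau,t)
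=i^{w+1}\int_y^\infty f(x+is)\,(s+y)^w\,ds\,. \]
This smooth function has polynomial growth, since $s\le s+y\le2s$ and
$f(x+is)=\oh\bigl(s^{-1-w/2}e^{-\varepsilon s}\bigr)$ on $\uhp$ for some
$\varepsilon>0$. By \eqref{om-inv} it satisfies $G|\gm-G=-\psi_{f,\gm}$.

Suppose that $u\,\psi_{f,\gm}=b|\gm-b$ for all $\gm$, with $b\in V_{BC}$.
Then $uG+b$ is invariant under the action that defines $V_{BC}$, and
$\theta=(uG+b)\,g^\ast\,dt$ is a $\Gm$-invariant $1$-form on~$\lhp$. Since
$u(t)g^\ast(t)=\overline{f(\bar t)}$, we have
\[ d\theta=-(2i)^w\,|f(\bar t)|^2\,y^w\;d\bar t\wedge dt\,. \]
Apply Stokes' theorem to a fundamental polygon for $\Gm$ in $\lhp$, cut off
by horocycles at the cusps. Paired sides cancel. The horocyclic arcs
contribute nothing in the limit, because $g^\ast$ decays exponentially and
$uG+b$ has polynomial growth. So $d\theta$ has integral zero, which
contradicts $f\ne0$.
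\end{proof}

\begin{prop}\label{prop-exc}
If $\A$ is exceptional, then the map \eqref{map} is not injective.
\end{prop}

\begin{proof}
Take $B$ and $C$ as in Definition~\ref{def-exc}, and $u$ and $f$ as in
Lemma~\ref{lem-cup}. Let $\h$ have the single non-zero component $\h(C)=f$,
and let $n=1+uB$. As $n$ is invariant, the cocycle $X=\Phi(\h,n)$ satisfies
\[ X_\gm-\Psi(\h)_\gm
=\bigl(n\,\Psi(\h)_\gm-\Psi(\h)_\gm\,n\bigr)\,n^{-1}
\equiv-u\,\psi_{f,\gm}\,(BC-CB) \]
modulo terms of degree larger than $d(BC)$. By Proposition~\ref{prop-coord}
we can write $X=\Phi(\h',n')$ with $(\h',n')\in E$. The cocycles $X$ and
$\Psi(\h)=\Phi(\h,1)$ agree in degrees less than $d(BC)$. By \eqref{rec} so
do $(\h',n')$ and $(\h,1)$. Since $BC\ne CB$, equation \eqref{tri} now gives
\[ -u\,\psi_f=L_{BC}\bigl(\h'(BC)-\h(BC),\,n'(BC)\bigr)\,. \]
The left-hand side is not a coboundary, so $\h'\ne\h$. Yet $\Psi(\h)$ and
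$\Psi(\h')$ are both in the class of~$X$.
\end{proof}

\subsection{Concluding remarks}
\itmi The uniqueness step in \cite{BC16} shows that the procedure given
there, started at the cocycle $\Psi(\h')$, returns~$\h'$. This proves that
$\h\mapsto\Psi(\h)$ is injective on the level of cocycles. It does not
compare two cocycles in one class, and that is where invariants intervene.
The injectivity of Manin's original map, \cite[Proposition~5.1]{BC16},
concerns only degree $1$ and is not affected.

\itm Proposition~\ref{prop-coord} is a uniqueness statement that holds for
all $\A$: once $n$ is normalized by $n(B)\in W_B$, a cocycle determines both
$\h$ and~$n$. They are computed together by the recursion~\eqref{rec}, in
which the given cocycle is never altered.

\itm If all weights exceed $2$, then $E=S(\A;\Gm)\times\N(\A)$. In that case
Proposition~\ref{prop-coord} also shows that $\N(\A)$ acts freely on the set
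of cocycles.

\begin{thebibliography}{99}

\bibitem{BD24} K.~Bringmann, N.~Diamantis: \emph{Iterated integrals and
cohomology;} arXiv:2412.10234.

\bibitem{BC16} R.~Bruggeman, Y.~Choie: \emph{Multiple period integrals and
cohomology;} Algebra Number Theory \textbf{10} (2016), 645--664. Statements,
proofs and numbering are quoted from the preprint arXiv:1512.06225.

\bibitem{Ch77} K.-T.~Chen: \emph{Iterated path integrals;} Bull. Amer. Math.
Soc. \textbf{83} (1977), 831--879.

\bibitem{GM90} W.~Goldman, J.~Millson: \emph{The homotopy invariance of the
Kuranishi space;} Illinois J. Math. \textbf{34} (1990), 337--367.

\bibitem{Ki05} M.~Kim: \emph{The motivic fundamental group of
$\mathbf{P}^1\smallsetminus\{0,1,\infty\}$ and the theorem of Siegel;}
Invent. Math. \textbf{161} (2005), 629--656.

\bibitem{Kn74} M.~Knopp: \emph{Some new results on the Eichler cohomology of
automorphic forms;} Bull. Amer. Math. Soc. \textbf{80} (1974), 607--632.

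\bibitem{KM10} M.~Knopp, H.~Mawi: \emph{Eichler cohomology theorem for
automorphic forms of small weights;} Proc. Amer. Math. Soc. \textbf{138}
(2010), 395--404.

\bibitem{Ma5} Yu.\,I.~Manin: \emph{Iterated Shimura integrals;} Mosc. Math.
J. \textbf{5} (2005), 869--881.

\bibitem{Ma6} Yu.\,I.~Manin: \emph{Iterated integrals of modular forms and
noncommutative modular symbols;} in: Algebraic geometry and number theory,
Progr. Math. \textbf{253}, Birkh\"auser, 2006, 565--597.

\bibitem{Ne16} M.~Neururer: \emph{Eichler cohomology in general weights using
spectral theory;} Ramanujan J. \textbf{41} (2016); arXiv:1409.0370.

\end{thebibliography}
\end{document}
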